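\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bb}[1]{\big[\!\big[\,#1\,\big]\!\big]}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}
\title{STABILITY IMPLIES CONFINEMENT IN LIGHT-FRONT QCD ON A TRANSVERSE LATTICE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rest-frame $Q\bar Q$ potential of large-$N$ light-front QCD on a $\perp$ lattice is studied analytically, without Fock space truncation, in any dimension and for any quartic link potential. There is a critical link mass $m_c>0$, below which the energy has no lower bound. For every mass above $m_c$, linear confinement in all directions is proved. The direction-dependent string tension exists and obeys universal bounds on its anisotropy. For the truncation to one quantum per link, confinement is proved at the critical point itself, and exact rotational symmetry is ruled out there.
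\end{abstract}

Light-front (LF) Hamiltonians give direct access to the parton structure of hadrons~\cite{adv}, and a useful one must confine. On the transverse lattice~\cite{bardeen} there are $d$ discrete directions ($d=1$ for $QCD_{2+1}$, $d=2$ for $QCD_{3+1}$). Each site carries a $1+1$ dimensional gauge field. Neighbouring sites are coupled by link fields, which in practice are complex $N\times N$ matrices with a mass $m$ and an effective potential. For large $m$, consider sources that are $|n|$ links and a longitudinal distance $L$ apart. The Coulomb force has a tension $\sigma$ and Gauss' law requires $|n|$ link quanta, so that
\begin{equation}\label{diamond}
V(L,n)\approx\sigma|L|+m|n| .
\end{equation}

The region of interest, however, is small $m$. Burkardt~\cite{panic} found numerically that for $d=1$, with one quantum per link, $V$ is still linear and is nearly isotropic at the critical point $m=0$ of that approximation. Burkardt and Klindworth~\cite{bk} also allowed one extra pair. Dalley and van de Sande~\cite{dvds,dvds2} added quartic couplings, extrapolated in the Fock space cutoff and treated $d=2$; see Ref.~\cite{review} for a review. To my knowledge, confinement in this formulation rests on these calculations and on the qualitative argument for (\ref{diamond}). That argument does not exclude screening by light pairs, and the normal ordered Coulomb energy is not positive. Rigorous results for Euclidean lattices with compact links~\cite{euclid} do not cover this Hamiltonian.

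Here I show that at $N=\infty$ screening does not occur anywhere inside the stable phase, with all Fock components included. The proof starts from a bound for heavy link fields. A gluing construction then shows that a stable theory cannot have a negative tension. Since the tension is concave in $m^2$, it stays positive all the way down to the instability.

First the Hamiltonian must be specified. Put the quark at the origin and the antiquark at $(L,n)$, where $n\in\mathbb Z^d$ and $|n|=\sum_i|n_i|$. At $N=\infty$ a state consists of wave functions $\psi_w(k_1,\dots,k_p)$, one for each lattice path $w$ from $0$ to $n$. The path has any length $p$ and may backtrack, and $k_j>0$ is the LF momentum of its $j$th quantum. The norm is $\|\psi\|^2=\sum_w\int d^pk\,|\psi_w|^2$, and $\av A=\av{\psi|A|\psi}$. A \emph{trial state} has finitely many components, each Lipschitz with compact support in $(0,\infty)^p$. Define
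\[
P^+=\sum_jk_j,\qquad M=\sum_j\frac1{k_j},\qquad Y=\sum_{j<p}\frac1{\sqrt{k_jk_{j+1}}}\le M .
\]
With the velocity of the sources scaled out, the rest-frame potential is~\cite{zako,bk}
\begin{equation}
V(L,n)=\inf_{\|\psi\|=1}H[\psi],\qquad H[\psi]=\tfrac12\av{P^+}+H^-[\psi],
\end{equation}
where the infimum is over trial states and $H^-$ contains the mass and interaction terms.

Give the sources the labels $0$ and $p+1$. Call the colour line between $b$ and $b+1$ the \emph{bond} $b$. For $q>0$ let $S_j$ replace the argument $k_j$ by $k_j+q$, and let $S_0=1$, $S_{p+1}=e^{iqL}$. A current that removes momentum $q$ cuts the string at one bond. It takes $q$ from the left end, or from the right end, or annihilates a pair. The three amplitudes are $cu$, $-c'v$ and $B$, where
\begin{gather*}
u=S_b\psi_w,\quad v=S_{b+1}\psi_w,\quad c=c(k_b),\quad c'=c(k_{b+1}),\quad c(k)=\frac{2k+q}{2\sqrt{k(k+q)}},\\
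B=\sum_\lambda\int_0^qdl\,\frac{l'-l}{2\sqrt{ll'}}\,\psi_{w,b,\lambda}(\dots,k_b,l,l',k_{b+1},\dots),\qquad l'=q-l .
\end{gather*}
Here $\lambda$ runs over the $2d$ lattice steps, and $\psi_{w,b,\lambda}$ belongs to the path with $\lambda,-\lambda$ inserted at bond $b$. For a source the factor $c$ or $c'$ is $1$. Write
\[
\bb F=\sum_w\sum_{b=0}^p\int_0^\infty\frac{dq}{q^2}\int d^pk\,F .
\]
The Coulomb energy is $(\sigma/\pi)\bb{|cu-c'v+B|^2}$. Mass renormalization with the principal value prescription replaces each of the self-energies $|cu|^2$, $|c'v|^2$ by $|\psi_w|^2$. This gives the usual planar Hamiltonian~\cite{bardeen,bk,dvds},
\begin{equation}\label{ham}
H^-=\frac{m^2}2\av M+V_4+\frac\sigma\pi\bb{2|\psi_w|^2-2cc'\re\bar uv+2\re\bar B(cu-c'v)+|B|^2},
\end{equation}
which I take as the definition of the model.

The term $V_4$ is any normal ordered single-trace quartic link potential with real couplings, including the plaquette. It turns two adjacent quanta into two, or one into three and back, at fixed total momentum. Its kernels are bounded by ${\rm const}/\sqrt{k_1k_2k_3k_4}$, and I call such kernels \emph{of contact type}. For $s=2$ or $3$ quanta with fixed total momentum, the Schwarz inequality gives
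\[
\Big(\int\frac{|\psi|}{\sqrt{k_1\cdots k_s}}\Big)^2\le C_s\int|\psi|^2\sum_{j=1}^s\frac1{k_j},
\]
with $C_2=1$ and $C_3=\int_{x+y+z=1}dx\,dy/(xy+yz+zx)<\infty$. Each quantum enters a bounded number of terms. Hence $|V_4[\psi]|\le\eta\av M$ with a constant $\eta$ fixed by the couplings, even if kernels and wave functions are replaced by their moduli. For the quadratic potential of Ref.~\cite{panic}, $\eta=0$.

The results are as follows. For $0\le\theta<1$ put
\[
m_\theta^2=2\eta+\sigma\Big(\sqrt d+\frac{4\theta}\pi+\frac{d\,\theta}{2(1-\theta)}\Big).
\]

\medskip\noindent{\bf (A)} {\it There is a critical mass, with $0<m_c^2\le2\eta+\sqrt d\,\sigma$, such that $V=-\infty$ at all separations if $m^2<m_c^2$. If $m^2\ge m_c^2$, the limit $\sigma_L(m^2)=\lim_{L\to\infty}V(L,n)/L$ exists and is independent of $n$. For $m_c^2\le\mu^2\le m^2$, $0<\theta<1$ and all $L,n$,
\begin{gather}
\sigma_L(\mu^2)|L|+\sqrt{m^2-\mu^2}\,|n|\le V(L,n)\le\sigma|L|+(m+C)|n|,\label{main}\\
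\sigma_L(\mu^2)\ge\theta\sigma\min\Big\{1,\frac{\mu^2-m_c^2}{m_\theta^2-m_c^2}\Big\},\label{sig}
\end{gather}
with $C$ independent of $m$. Thus every $m>m_c$ gives linear confinement in every direction.}

\medskip\noindent{\bf (B)} {\it For $m>m_c$ the tension $\tau(L,n)=\lim_{t\to\infty}V(tL,tn)/t$ exists (with $tn$ rounded to a site) and is convex. With $\xi=\tau(L,0)$ and $\zeta=\tau(0,n)$,
\begin{equation}\label{shape}
\tfrac{\sqrt3}2\sqrt{\xi^2+\zeta^2}\le\tau(L,n)\le\xi+\zeta .
\end{equation}}

\noindent{\bf (C)} {\it Let $V_{\rm tr}$ be the potential for $d=1$, $V_4=0$, $m=0$ and at most one quantum per link, as in Ref.~\cite{panic}. Then
\begin{equation}\label{trunc}
V_{\rm tr}(L,n)\ge\max\Big\{\frac{\sigma|L|}{25},\ \sqrt{\frac\sigma2}\,(|n|-1)\Big\}.
\end{equation}
Moreover $\lim_{L\to\infty}V_{\rm tr}(L,1)/L<\sigma$, whereas $V_{\rm tr}(L,0)=\sigma|L|$. So no choice of lattice spacing makes $V_{\rm tr}$ rotationally invariant, even asymptotically.}

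\medskip
In the proofs I set $\sigma=1$. Constants $C$ may depend on $d$, $V_4$ and $m$, but never on the state or the separation.

Some identities are needed first. Extend $\psi_w$ by zero to negative momenta, and let $x_j=-i\partial/\partial k_j$, $x_0=0$, $x_{p+1}=L$. Then $S_j\psi_w$ is $e^{iqx_j}\psi_w$ restricted to positive momenta. The discarded part comes from $k_j<q$, so its squared norm integrates against $dq/q^2$ to $\av{1/k_j}$. Since $\int_0^\infty dq\,|1-e^{iqx}|^2/q^2=\pi|x|$, one finds in each component, for $i\ne j$,
\begin{equation}\label{dist}
\int_0^\infty\frac{dq}{q^2}\|(S_i-S_j)\psi_w\|^2=\Big\langle\pi|x_i-x_j|-\frac1{k_i}-\frac1{k_j}\Big\rangle,
\end{equation}
where $1/k$ is omitted for a source. The $x_j$ commute, so the triangle inequality gives
\begin{equation}\label{tri}
D[\psi]\equiv\bb{|u-v|^2}\ge\pi|L|\,\|\psi\|^2-2\av M .
\end{equation}
Next, use the finite-part integrals of Ref.~\cite{bk},
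\[
{\rm f.p.}\!\int_0^\infty\!\frac{(x+y)\,dy}{\sqrt y\,(x-y)^2}=0,\qquad
{\rm f.p.}\!\int_0^1\frac{(x+y)(2-x-y)\,dy}{\sqrt{y(1-y)}\,(x-y)^2}=-\pi ,
\]
for the end bonds and the interior bonds respectively. They yield $\bb{2|\psi_w|^2-cc'(|u|^2+|v|^2)}=\frac\pi4\av Y$. With $cc'$ replaced by $1$ the left side equals $2\av M$. Therefore
\begin{gather}
\bb{(cc'-1)(|u|^2+|v|^2)}\le2\av M,\label{cc}\\
H^-=\frac{m^2}2\av M+V_4+\frac14\av Y+\frac1\pi\bb{cc'|u-v|^2+2\re\bar B(cu-c'v)+|B|^2}.\label{ham2}
\end{gather}

The first step towards (A) is to control pair creation uniformly in the number of quanta. Let $\hat B\ge|B|$ be $B$ with the modulus taken under the sum and integral. The Schwarz inequality and $\int_0^qdl\,(l'-l)^2/\sqrt{ll'}=\pi q^2/2$ give
\begin{equation}\label{B1}
\hat B^2\le\frac{\pi d}4q^2\sum_\lambda\int_0^q\frac{dl}{\sqrt{ll'}}|\psi_{w,b,\lambda}|^2,\qquad\text{hence}\quad\bb{\hat B^2}\le\frac{\pi d}4\av M .
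\end{equation}
To handle the singularity of $c$ at small $k$, introduce the weights $\rho=\sqrt{q/k_b}$ and $\rho'=\sqrt{q/k_{b+1}}$. Terms belonging to a source are omitted. One has
\[
\sqrt{\frac q{ll'k}}\le\frac1{2\sqrt2}\Big(\frac1l+\frac1{l'}\Big)+\frac1{\sqrt2\,k}.
\]
In the sum over pairs and their two neighbours, a given quantum occurs at most four times in the pair and twice as the neighbour. Thus $\bb{\hat B^2(\rho+\rho')}\le(\pi d/\sqrt2)\av M$. On the other hand, at fixed $P=k+q$ the substitution $k=Pt^2$ gives
\[
\int_0^P\frac{dq}{q^2}\frac{(c-1)^2}\rho=\frac1{2P}\int_0^1\Big(\frac{1-t}{1+t}\Big)^2\frac{dt}{\sqrt{1-t^2}}=\frac IP,\qquad I=\frac\pi4-\frac23 .
\]
Each quantum has two bonds, so another Schwarz inequality yields
\begin{equation}\label{B2}
2\bb{\hat B\big((c-1)|u|+(c'-1)|v|\big)}\le2\big(\sqrt2\,\pi dI\big)^{1/2}\av M\le\frac\pi2\sqrt d\,\av M .
\end{equation}
This bounds the error made in replacing $cu-c'v$ by $u-v$ in (\ref{ham2}). For the rest use $cc'\ge1$ and
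\[
|u-v|^2+2\re\bar B(u-v)+|B|^2\ge\theta|u-v|^2-\frac\theta{1-\theta}|B|^2 .
\]
Together with (\ref{tri}) and (\ref{B1}), the result is
\begin{equation}\label{heavy}
H^-[\psi]\ge\theta|L|\,\|\psi\|^2+\tfrac12(m^2-m_\theta^2)\av M .
\end{equation}

The second step is to join two strings, using the fact that a fast link quantum acts on its neighbours like a static source. Let $\psi_1,\psi_2$ be normalized trial states for the separations $(L_1,n_1)$ and $(L_2,n_2)$, and put $\Lambda=1+\av M_1+\av M_2$. Suppose that both vanish whenever some momentum lies in $[K-2,K+2]$, where $K\ge10$. I claim that for each step $\lambda$ there is a normalized trial state $\Psi$ for $(L_1+L_2,n_1+n_2+\lambda)$ with
\begin{equation}\label{glue}
\begin{split}
\av{P^+}_\Psi&\le\av{P^+}_1+\av{P^+}_2+K+1,\\
H^-[\Psi]&\le H^-[\psi_1]+H^-[\psi_2]+C\big(\sqrt\Lambda+\Lambda/K\big).
\end{split}
\end{equation}

To construct it, fix a smooth $\chi\ge0$ supported in $[-1,1]$ with $\int\chi^2=1$. Concatenate $\psi_1$, a quantum on the link $\lambda$ with wave function $e^{i\kappa L_1}\chi(\kappa-K)$, and the translated state $e^{iL_1P^+}\psi_2$. Call the new quantum the \emph{joint}. It is the only quantum with momentum in $[K-2,K+2]$. Each configuration therefore decomposes in only one way, so $\|\Psi\|=1$ and the first line of (\ref{glue}) holds. The total number of bonds is unchanged, so the terms $2|\psi_w|^2$ in (\ref{ham}) match at each $q$. The mass term of the joint is at most $C$. The other terms fall into three classes.

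(i) The joint is a spectator. These terms reproduce exactly those terms of $H^-[\psi_1]+H^-[\psi_2]$ in which neither of the two removed sources takes part.

(ii) The joint exchanges momentum or emits a pair through the Coulomb term, and remains the joint. Integration over $\kappa$ reproduces the terms of the removed sources, multiplied by
\[
F(q)=\int d\kappa\,c(\kappa)\chi(\kappa-K)\chi(\kappa+q-K),\qquad|1-F(q)|\le C\min(1,q^2).
\]
For the first bond of $\psi_2$ the error is at most
\[
C\int_0^\infty dq\,\min(1,q^{-2})\big(\|c'\psi_2\|+\|B\|\big)\le C\sqrt\Lambda ,
\]
by $c'^2\le1+q/4k_1$ and by (\ref{B1}) with the Schwarz inequality. The last bond of $\psi_1$ is treated in the same way.

(iii) The joint takes part in any other way. The terms $V_4$ and $|B|^2$ are of contact type. If the joint emits a pair and a member of the pair becomes the joint, then $q\ge K-1$, and the kernel is again of contact type. If an exchange makes a neighbour the joint, then $q\ge1$. For $1\le q\le K/2$ one has $cc'\le C$, so this part is a bounded operator. For $q>K/2$ the numerators of $c$ and $c'$ are at most $Cq$, so the kernel is of contact type.

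It remains to bound contact kernels with the joint on both sides. In a $2\to2$ term $\kappa$ ranges over an interval of length $2$. If $k$ is the other momentum,
\[
\Big(\int d\kappa\,\frac{|\Psi|}{\sqrt{\kappa k}}\Big)^2\le\frac CK\int d\kappa\,\frac{|\Psi|^2}k .
\]
In a $1\to3$ term the two momenta of the joint supply a factor $C/K$. The other two momenta are at most $2$, and
\[
\Big(\int\frac{dk\,dk'}{\sqrt{kk'}}|\Psi|\Big)^2\le\int_{[0,2]^2}\frac{dk\,dk'}{k+k'}\ \int dk\,dk'\,|\Psi|^2\Big(\frac1k+\frac1{k'}\Big).
\]
The joint enters a bounded number of terms, so class (iii) contributes at most $C+C\Lambda/K$. This proves (\ref{glue}).

The third step uses longitudinal boosts. Dividing all momenta by $s$ and multiplying $L$ by $s$ sends $P^+\to P^+/s$, $M\to sM$ and $H^-\to sH^-$. Complex conjugation reverses $L$. Hence $E(L,n)=\inf_{\|\psi\|=1}H^-[\psi]$, which may be $-\infty$, is even in $L$ and obeys $E(sL,n)=sE(L,n)$.

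Take any two trial states, boost them by a large $s$, and apply (\ref{glue}) with $K=s$. The error is $O(\sqrt s)$. Dividing by $s$ and letting $s\to\infty$ gives
\[
E(L_1+L_2,n_1+n_2+\lambda)\le E(L_1,n_1)+E(L_2,n_2).
\]
The state without quanta shows that $E(L,0)\le|L|$. The choice $(L_2,n_2)=(0,0)$ then shows that $E$ does not depend on $n$. By scaling, $E(0)$ is either $0$ or $-\infty$. Since $E(0)\le2E(L)$, in the first case
\begin{equation}\label{EL}
E(L)=\sigma_L|L|\quad\text{with}\quad0\le\sigma_L\le1 .
\end{equation}
In the second case, for any $n$, choose $\psi$ with $H^-[\psi]<0$ at $L=0$. For a fixed trial state $H^-[\psi]$ is continuous in $L$. Using $\psi$ at separation $L/s$ and boosting by $s\to\infty$ gives $V(L,n)=-\infty$.

Each $H^-[\psi]$ is an affine, nondecreasing function of $m^2$. So the first case holds on a closed half-line $m^2\ge m_c^2$, and there $\sigma_L(m^2)$ is concave. By (\ref{heavy}), $m_c^2\le m_0^2$, and $\sigma_L\ge\theta$ for $m^2\ge m_\theta^2$. Concavity and $\sigma_L(m_c^2)\ge0$ give (\ref{sig}), once $m_c^2$ is known to be finite.

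To see that in fact $m_c^2>0$, take $m=0$, $L=0$ and sources one step $\lambda$ apart. For a one-quantum state $g(\ln k)$, a bond to a source at the origin contributes to the bracket in (\ref{ham2})
\begin{equation}\label{log}
\int_0^\infty dt\,\frac{\cosh(t/2)}{4\sinh^2(t/2)}\int dz\,|g(z+t)-g(z)|^2\le C\int dz\,|g'(z)|^2 .
\end{equation}
Let $f$ be real, smooth, compactly supported and equal to $1$ near $0$. Then $\phi_\epsilon=f(\epsilon\ln k)$ has $H^-[\phi_\epsilon]=O(\epsilon)$. Let $\phi(k,l,l')$ be a fixed real trial function on the path $(\lambda,\lambda,-\lambda)$. For all small $\epsilon$ its matrix element with $\phi_\epsilon$ is
\[
A=\int\frac{dk\,dl\,dl'}{\sqrt{Pkll'}}\,\phi\,\Big(\frac{l'-l}{4\pi(\sqrt k+\sqrt P)^2}+{\rm const}\Big),\qquad P=k+l+l',
\]
where the constant comes from $V_4$. One can choose $\phi$ so that $A\ne0$. Then
\[
H^-[\phi_\epsilon+t\phi]=O(\epsilon)+2tA+t^2H^-[\phi]
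\]
is negative for a suitable $t$ and small $\epsilon$. It stays negative for small $m^2>0$, so $m_c^2>0$.

The remaining statements in (A) now follow quickly. By (\ref{EL}) at the mass $\mu$,
\[
H[\psi]\ge\sigma_L(\mu^2)|L|+\Big\langle\sum_j\Big(\frac{k_j}2+\frac{m^2-\mu^2}{2k_j}\Big)\Big\rangle .
\]
Every path has at least $|n|$ steps, which gives the lower bound in (\ref{main}). For the upper bound take $\prod_j\chi(k_j-m-10)$ on a shortest path. Then $B=0$, and (\ref{ham}) and (\ref{cc}) give
\[
H^-\le\sum_b\av{|x_b-x_{b+1}|}+\Big(\frac{m^2}2+\eta+\frac2\pi\Big)\av M .
\]
The sum is at most $|L|+C|n|$, with $C$ depending only on $\chi$, and the upper bound follows. Finally, for $L>0$ a boost to unit separation gives
\begin{equation}\label{boost}
L\,V(L,n)=\inf_{\|\psi\|=1}\Big\{\tfrac12\av{P^+}+L^2H^-[\psi]\big|_{L=1}\Big\},
\end{equation}
so $V(L,n)/L\to\sigma_L$. This completes the proof of (A).

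For (B), strings of energy $T$ must be joined at a cost much smaller than $T$. The joint can then no longer be faster than all other quanta, and a gap in momentum has to be opened for it. Let $m>m_c$, and let $\psi$ be normalized with $H[\psi]\le T$, $T\ge1$. Since $H\ge\frac12\av{P^+}+\frac12(m^2-m_c^2)\av M$ and $2p\le P^++M$, the expectation values of $P^+$, $M$ and $p$ are at most $CT$.

Let $h(k)$ equal $1$ for $|k-K|\le2$ and $0$ for $|k-K|\ge3$, and be linear in between. Put $\alpha=\frac\pi2\max_jh(k_j)$, with $\alpha=0$ if there are no quanta. Then $\psi\cos\alpha$ has the gap required for (\ref{glue}). As in the IMS localization formula~\cite{ims},
\[
\Delta=H[\psi\cos\alpha]+H[\psi\sin\alpha]-H[\psi]
\]
consists of the off-diagonal terms of (\ref{ham}) multiplied by $\cos(\alpha-\alpha')-1$, where $\alpha,\alpha'$ refer to the two configurations. This factor vanishes unless $K$ is within $3$ of one of the at most four momenta involved. For Coulomb exchange and pair emission its modulus is also at most $C\min(1,q^2)$.

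Average over $K\in[R,2R]$, with $R\ge10$. By (\ref{cc}), (\ref{B1}), (\ref{B2}) and the bound on $V_4$, the average of $|\Delta|$ is at most $C\av{1+p+M}/R\le CT/R$. At most $P^+/(R-3)$ quanta have momentum above $R-3$, so the average of $\|\psi\sin\alpha\|^2$ is at most $CT/R^2$. By Markov's inequality a single $K$ satisfies both bounds, with a larger $C$, for two given states at once.

Choose $R$ to be a large fixed multiple of $T^{2/3}$. Since $H[\psi\sin\alpha]\ge0$,
\[
\frac{H[\psi\cos\alpha]}{\|\psi\cos\alpha\|^2}\le\frac{H[\psi]+CT/R}{1-CT/R^2}\le H[\psi]+CT^{2/3}.
\]
Now apply (\ref{glue}), which costs another $CT^{2/3}$. The extra step $\lambda$ is removed by gluing once more, with step $-\lambda$, to the empty state. Writing ${\bf r}=(L,n)$ and using the upper bound in (\ref{main}), one obtains
\[
V({\bf r}_1+{\bf r}_2)\le V({\bf r}_1)+V({\bf r}_2)+C(1+|{\bf r}_1|+|{\bf r}_2|)^{2/3}.
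\]
In particular, a bounded change of ${\bf r}$ changes $V$ by at most $C(1+|{\bf r}|)^{2/3}$, so rounding is harmless. A theorem of de Bruijn and Erd\H os~\cite{dbe} states that $a_j/j$ converges if $0\le a_{i+j}\le a_i+a_j+\varphi(i+j)$, with $\varphi$ positive and increasing and $\sum\varphi(j)/j^2<\infty$. Hence $\tau$ exists. It is homogeneous and subadditive, so it is convex and $\tau\le\xi+\zeta$.

For the lower bound in (\ref{shape}), fix $n\neq0$. Convexity and evenness in $L$ give $\tau\ge\zeta$, which suffices for $\xi\le\zeta/2$. By (\ref{main}), $\tau\ge\sigma_L|L|=\xi$. By (\ref{boost}), $\xi\tau-\xi^2$ is a concave function of $\xi^2$. Being nonnegative on a half-line, it is nondecreasing. Comparison with its value at $\xi=\zeta/2$ gives
\[
\tau\ge\xi+\frac{\zeta^2}{4\xi}\qquad(\xi\ge\zeta/2).
\]
The square of the right side equals $\frac34(\xi^2+\zeta^2)+(\xi/2-\zeta^2/4\xi)^2$. This proves (B).

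For (C) only the straight path is kept, and one may take $n\ge1$. By (\ref{ham2}), $\pi H^-\ge D+W$ with $W=\frac\pi4\av Y$. The transverse bound in (\ref{trunc}) follows from
\[
\frac{P^+}2+\frac Y4\ge\sum_{j<n}\Big(\frac{\sqrt{k_jk_{j+1}}}2+\frac1{4\sqrt{k_jk_{j+1}}}\Big)\ge\frac{n-1}{\sqrt2}.
\]

For the longitudinal bound (\ref{tri}) cannot be used directly, because there is no mass term to absorb $\av M$. The remedy is to skip the slow quanta. For $1\le j<n$ let $P_j=k_j+k_{j+1}$ and $\beta_j=\pi k_j/2P_j$. Let $\omega$ be a choice of one end of each interior bond. Let $f_\omega$ be the product of a factor $\sin\beta_j$ for each left end chosen and $\cos\beta_j$ for each right end chosen, so that $\sum_\omega f_\omega^2=1$.

Mark the sources and the chosen quanta. Consecutive marks are at most two bonds apart. Apply (\ref{dist}) between consecutive marks, bound $\|(S_i-S_{i+2})\psi\|^2$ by twice the sum of the two bond terms, and sum over $\omega$. For normalized $\psi$ this gives
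\[
\pi|L|\le2\sum_\omega D[f_\omega\psi]+2\sum_j\Big\langle\frac{\sin^2\beta_j}{k_j}+\frac{\cos^2\beta_j}{k_{j+1}}\Big\rangle .
\]
The last term is at most $2\pi\sum_j\av{1/P_j}\le4W$.

For the first term, compare the arguments of $u$ and $v$ at bond $b$. Only the three angles with $|j-b|\le1$ can differ. Each differs by at most $\frac\pi2\min(1,q/P_j)$, with $P_j$ taken at the argument of $u$. Moreover
\[
\sum_\omega(f_\omega-f'_\omega)^2=2-2\prod_j\cos(\beta_j-\beta_j')\le\sum_j(\beta_j-\beta_j')^2 .
\]
Since $\int_0^\infty dq\,\min(q^{-2},P_j^{-2})=2/P_j$, it follows that
\[
\bb{|u|^2\textstyle\sum_\omega(f_\omega-f'_\omega)^2}\le\frac{3\pi^2}4\av Y=3\pi W .
\]
By the triangle inequality,
\[
\sum_\omega D[f_\omega\psi]\le\big(\sqrt D+\sqrt{3\pi W}\big)^2\le(1+3\pi)(D+W).
\]
Hence $|L|\le(6+6\pi)H^-\le25H^-$, which completes the proof of (\ref{trunc}).

For the last statement in (C), take $n=1$ and $\psi=k^{i\gamma}f(\epsilon\ln k)$ with $f$ as before. The bond to the antiquark contributes $\av{|x_1-L|}$ to (\ref{ham}), plus a term containing $(c-1)e^{iqL}/q^2$ that vanishes as $L\to\infty$ by the Riemann--Lebesgue lemma. One has $\av{x_1}=\gamma\|f\|^2/\epsilon$. Using (\ref{log}) for the other bond,
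\[
\lim_{L\to\infty}\big(H^-[\psi]-L\|\psi\|^2\big)\le(C\gamma^2-\gamma)\frac{\|f\|^2}\epsilon+C\epsilon\|f'\|^2 .
\]
This is negative for small $\gamma>0$ and then small $\epsilon$. So $H^-[\psi]<L\|\psi\|^2$ at some finite $L$. Equation (\ref{boost}), which also holds in the truncated space, gives $\lim V_{\rm tr}(L,1)/L<1$.

These results put the linear confinement seen in Ref.~\cite{panic} on a firm basis and show that it does not depend on the truncation. Equation (\ref{trunc}) also proves that the lattice spacing defined there stays finite, $a_\perp\ge(2\sigma)^{-1/2}$, consistent with the reported $1.04\,\sigma^{-1/2}$. In the opposite limit, the choice $\mu^2=m\sqrt\sigma$ in (\ref{main}) shows that the ratio of the two sides of (\ref{diamond}) tends to $1$ as $m\to\infty$, uniformly in the separation.

Two features of the truncated model turn out to be artefacts. Its longitudinal slope depends on $n$, which cannot happen in the full theory. Its critical point $m=0$ is unstable as soon as one extra pair is allowed. The unstable states constructed above extend over a long interval in $\ln k$, which is presumably why the calculation of Ref.~\cite{bk} with discrete momenta did not encounter them.

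All of this refers to $N=\infty$, to a fixed lattice, and to the Hamiltonian (\ref{ham}), which omits the additional heavy-source couplings of Ref.~\cite{dvds2}. I have not decided whether the untruncated theory confines at the single value $m=m_c$. For $d=1$, with $a_\perp$ chosen to make the two axial tensions equal, (\ref{shape}) places $\tau/(\sigma_Lr)$ between $\sqrt3/2$ and $\sqrt2$, where $r^2=L^2+n^2a_\perp^2$. The upper value is approached at large $m$, so it cannot be lowered uniformly. The much smaller anisotropy found at small $m$ remains a numerical observation.

\end{document}
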